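\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\sn}{{\mathbb S^{n-1}}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Firey's problem for the first Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a stability estimate for the cone eigenvalue measure with near-constant density, without symmetry, centering or smoothness assumptions. It holds in $\R^2$, in $\R^3$ and in all sufficiently high dimensions. In these dimensions the centered balls are therefore the only convex bodies with uniform cone eigenvalue measure. This removes the centroid hypothesis from a theorem of Crasta and Fragal\`a.
\end{abstract}

\maketitle

\section{Introduction}

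Minkowski problems ask to what extent a convex body is determined by a measure arising as the first variation of a geometric functional. For the volume, the logarithmic version concerns the cone-volume measure \cite{BLYZ13}. Its isotropic case goes back to Firey's model of worn stones \cite{F74}. Firey showed that an origin-symmetric smooth convex body whose Gauss curvature is proportional to its support function is a ball, and he conjectured that symmetry is superfluous. Guan-Ni \cite{GN17} weakened symmetry to the requirement that the centroid be the origin. The conjecture was proved by Andrews \cite{A99} in $\R^3$ and by Brendle-Choi-Daskalopoulos \cite{BCD17} in general.

A parallel theory exists for the first Dirichlet eigenvalue $\lambda(K)$ of a convex body $K\subset\R^n$. Its Brunn-Minkowski inequality is due to Brascamp-Lieb \cite{BL76}, and its Minkowski problem was solved by Jerison \cite{J96}; see also Colesanti \cite{C05} and, for recent work on logarithmic versions, Liu-Lu-Sun \cite{LLS26}. Let $u_K$ be the positive first eigenfunction with unit $L^2$ norm, let $\nu_K$ be the Gauss map, and put
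\[
\mu_K=(\nu_K)_\#\big(|Du_K|^2\,\mathcal H^{n-1}|_{\partial K}\big).
\]
Crasta-Fragal\`a \cite{CF} introduced erosion models driven by variational energies, and with them the \emph{cone eigenvalue measure} $h_K\mu_K$ of a body containing the origin. We use its normalization
\[
dC_K=\frac{h_K\,d\mu_K}{2\lambda(K)},
\]
a probability measure on $\sn$ that does not change under dilations. Let $\sigma$ be the uniform probability measure on $\sn$. The ultimate shapes in the eigenvalue model satisfy $C_K=\sigma$, which leads to the following question.

\emph{Firey's problem for the first eigenvalue:} if $C_K=\sigma$, must $K$ be a ball centered at the origin?

For a smooth body with Gauss curvature $\kappa$, this is the overdetermined problem
\begin{equation}\label{over}
-\Delta u=\lambda(K)u\ \text{ in }K,\qquad u=0\ \text{ and }\ |Du|^2\langle X,\nu_K\rangle={\rm const}\cdot\kappa\ \text{ on }\partial K .
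\end{equation}
The closest earlier result is the following.

\begin{theo}\cite{CF}\label{CFthm}
Let $K$ be a convex body with centroid at the origin. If $C_K=\sigma$, then $K$ is a ball.
\end{theo}

Discussing the model case of torsion, Crasta and Fragal\`a leave open whether the hypothesis on the centroid can be dropped. To our knowledge, for the eigenvalue this has not been decided in any dimension.

Our first result is a stability estimate. Set
\[
\eps(K)=\inf\{\eps\ge0:\ (1+\eps)C_K\ge\sigma\}.
\]
If $C_K$ has a continuous positive density $f$, then $\eps(K)\le\max f/\min f-1$.

\begin{theo}\label{main}
There is an absolute constant $n_0$ with the following property. Let $n\in\{2,3\}$ or $n\ge n_0$, and let $K\subset\R^n$ be a convex body containing the origin. Then
\[
\delta_2(\bar K,B)\le\beta\,\eps(K)^{1/2},\qquad \bar K=\frac{K}{\int_{\sn}h_K\,d\sigma},
\]
where $B$ is the unit ball, $\delta_2$ is the $L^2$-distance, and $\beta$ depends only on $n$.
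\end{theo}

Only a lower bound on the density enters, and the origin may lie on $\partial K$. The case $\eps(K)=0$ answers the question above.

\begin{theo}\label{uniq}
Let $n\in\{2,3\}$ or $n\ge n_0$. A convex body $K\subset\R^n$ containing the origin satisfies $C_K=\sigma$ if and only if it is a ball centered at the origin. In particular, \eqref{over} has no other smooth convex solution containing the origin.
\end{theo}

This includes $\R^3$, the setting of the erosion model. We do not settle the finitely many dimensions $4\le n<n_0$, and the value of $n_0$ given by the proof is very large.

The statement of Theorem \ref{main} is modeled on the stability estimate of Hu \cite{H25} for the dual Minkowski problem, which builds on Ivaki-Milman \cite{IM23} and Hu-Ivaki \cite{HI25}. There, as here, bounds on the density are inserted into a Brunn-Minkowski inequality so that the curvature disappears. What remains is an inequality for the support function, which yields stability and uniqueness. Those papers use the infinitesimal form of the inequality, tested on the coordinates of $Dh$. For $\lambda$ that form contains a nonlocal term, so we use the integrated form, and the coordinates of $Dh$ enter in the $C^0$ estimate. The combination of the Brunn-Minkowski, Faber-Krahn and Blaschke-Santal\'o inequalities comes from the proof of Theorem \ref{CFthm}, and ultimately from Firey's argument.

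The obstacle is that the Blaschke-Santal\'o inequality holds at the centroid, while the equation refers to the origin. Lemma \ref{basic} eliminates the origin by pairing antipodal normals. The price is an error term carried by the supporting hyperplanes close to the centroid. This term vanishes for $n\le3$, and Lemma \ref{tail} shows that it is exponentially small for large $n$.

Section \ref{S2} collects the facts we need. Section \ref{S3} contains the basic estimate and the proofs for $n=2,3$. High dimensions are treated in Section \ref{S4}.

\section{Preliminaries}\label{S2}

We refer to Schneider \cite{S14} for convex bodies. The support function $h_K$ is extended to $\R^n$ as a $1$-homogeneous function. The width function is $w_K(x)=h_K(x)+h_K(-x)$. We write $D$ and $\nabla$ for the Euclidean and spherical gradients, $\|\cdot\|$ for the norm of $L^2(\sigma)$, and $\delta_2(K,L)=\|h_K-h_L\|$. Integrals without a domain are taken over $\sn$.

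For all convex bodies $K,L$ one has
\begin{equation}\label{var}
2\lambda(K)=\int h_K\,d\mu_K,\qquad \frac{d}{dt}\lambda(K+tL)\Big|_{t=0^+}=-\int h_L\,d\mu_K ,
\end{equation}
and $\mu_K$ is weakly continuous in $K$ with respect to Hausdorff convergence (\cite{J96}; see also \cite[Section 2]{CF}). The Brunn-Minkowski inequality \cite{BL76,C05} reads
\begin{equation}\label{BM}
\lambda(K+tL)^{-1/2}\ge\lambda(K)^{-1/2}+t\,\lambda(L)^{-1/2},\qquad t\ge0 .
\end{equation}
We also use a theorem of Lieb \cite{L83}: if $U,V\subset\R^n$ are nonempty open sets and $\delta>0$, then
\begin{equation}\label{lieb}
\lambda(U\cap(V+y))<\lambda(U)+\lambda(V)+\delta\quad\text{for some }y\in\R^n .
\end{equation}

From now on $K$ contains the origin, $\eps=\eps(K)<\infty$, and $K$ is dilated so that $\lambda(K)=\lambda(B)$. Let $c$ be the centroid of $K$ and put
\[
h=h_K,\qquad k=h-\langle c,\cdot\rangle,\qquad a=\frac1k,\qquad \mu=\frac{\mu_K}{2\lambda(K)} .
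\]
Since $(1+\eps)h\mu\ge\sigma$, the set $\{h=0\}$ is $\sigma$-null and
\begin{equation}\label{dens}
(1+\eps)\,d\mu\ge h^{-1}d\sigma .
\end{equation}
The first formula in \eqref{var}, applied to translates of $K$, gives
\begin{equation}\label{cent}
\int x\,d\mu=0,\qquad \int k\,d\mu=\int h\,d\mu=1 .
\end{equation}
Differentiating \eqref{BM} at $t=0$ gives, for every convex body $L$,
\begin{equation}\label{mink}
\int h_L\,d\mu\ge\big(\lambda(B)/\lambda(L)\big)^{1/2}.
\end{equation}

The Faber-Krahn inequality gives $|K|\ge|B|$. The Blaschke-Santal\'o inequality at the centroid states that $|K|\,|(K-c)^\circ|\le|B|^2$. Together they give
\begin{equation}\label{sant}
\int a^n\,d\sigma\le1 .
\end{equation}

The centroid satisfies $k(-x)\le nk(x)$. Comparison with a slab gives $\lambda(K)\ge\pi^2/w_K(x)^2$. Hence $k\ge\pi\lambda(B)^{-1/2}/(n+1)$. We have $\lambda(B)\le\pi^2$ for $n\le3$. In every dimension the trial function $1-|X|^2$ gives $\lambda(B)\le n(n+4)/2\le(n+1)^2$. Therefore
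\begin{equation}\label{low}
k\ge\frac1{n+1}\quad(n=2,3),\qquad k\ge\frac1{n^2}\quad(n\ge2).
\end{equation}

\section{Stability of the cone eigenvalue measure}\label{S3}

For $\Lambda>1$ and $r,s>0$ define
\[
P_\Lambda(r,s)=\Lambda-\frac{\big(\sqrt{(\Lambda r-1)_+}+\sqrt{(\Lambda s-1)_+}\big)^2}{2(r+s)} .
\]
If $r,s\ge1/\Lambda$, this equals
\begin{equation}\label{Pform}
P_\Lambda(r,s)=\frac\Lambda2+\frac{1-\sqrt{(\Lambda r-1)(\Lambda s-1)}}{r+s}.
\end{equation}

\begin{lem}\label{basic}
Let $Z=\{x\in\sn:\ k(x)<1/\Lambda\}$. Then
\[
\int\big(1-P_\Lambda(k(x),k(-x))\big)\,d\sigma\le(\Lambda-1)\eps+(1+\eps)\mu(Z).
\]
\end{lem}

\begin{proof}
Put $\phi=(\Lambda k-1)_+$. By \eqref{mink} with $L=B$ and by \eqref{cent},
\[
1\le\mu(\sn)=\Lambda-\int(\Lambda k-1)\,d\mu\le\Lambda-\int\phi\,d\mu+\mu(Z).
\]
With \eqref{dens} this gives
\[
\int\frac\phi h\,d\sigma\le(1+\eps)\big(\Lambda-1+\mu(Z)\big).
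\]
Since $h(x)+h(-x)=k(x)+k(-x)$, the Cauchy-Schwarz inequality yields
\[
\frac12\Big(\frac{\phi(x)}{h(x)}+\frac{\phi(-x)}{h(-x)}\Big)\ge\frac{\big(\sqrt{\phi(x)}+\sqrt{\phi(-x)}\big)^2}{2(k(x)+k(-x))}=\Lambda-P_\Lambda(k(x),k(-x)).
\]
Integrating proves the lemma.
\end{proof}

The next two lemmas compare $P_\Lambda$ with the integrand of \eqref{sant}. Write $\psi_n(p)=(p^n-1)/n$. For fixed $p>0$ this is nondecreasing in $n$.

\begin{lem}\label{p23}
Let $n\in\{2,3\}$ and $\Lambda=n+1$. There is an absolute constant $c_0>0$ such that, whenever $r,s\ge1/\Lambda$ and $1/n\le r/s\le n$, the numbers $p=1/r$ and $p'=1/s$ satisfy
\[
P_\Lambda(r,s)+c_0\big((p-1)^2+(p'-1)^2\big)\le1+\tfrac12\big(\psi_n(p)+\psi_n(p')\big).
\]
\end{lem}

\begin{proof}
Assume $r\ge s$, and write $p=\xi/(1+t)$ and $p'=\xi/(1-t)$. Then $(\xi,t)$ lies in the compact set
\[
Q=\Big\{0\le t\le t_0:=\frac{n-1}{n+1},\quad 0\le\xi\le\Lambda(1-t)\Big\}.
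\]
By \eqref{Pform}, the number $\eta=P_\Lambda(r,s)$ equals $\frac12\big(\Lambda+\xi-\sqrt{(\Lambda-\xi)^2-\Lambda^2t^2}\big)$. This formula is continuous on $Q$, and it shows that
\begin{equation}\label{root}
(\eta-\xi)(\Lambda-\eta)=\frac{\Lambda^2t^2}4,\qquad 0\le\eta-\xi\le\frac{\Lambda t}2\le\frac{n-1}2 .
\end{equation}
Moreover
\[
\tfrac12(p^n+p'^{\,n})=\xi^nA(t^2),\qquad A(q)=\frac{1+(2n-3)q}{(1-q)^n}.
\]
It suffices to bound $F=\xi^nA(t^2)-(n\eta-n+1)$ from below on $Q$ by a positive multiple of $(\xi-1)^2+t^2$. Near $(1,0)$,
\[
F=\frac{n(n-1)}2(\xi-1)^2+\frac{n^2-1}4\,t^2+o\big((\xi-1)^2+t^2\big).
\]
By compactness, it remains to show that $F>0$ at every other point of $Q$.

This is clear if $\eta<\frac{n-1}n$. If $\eta>\frac{n+3}2$, then \eqref{root} gives $\xi>2$ and
\[
n\eta-n+1\le n\xi+\tfrac12(n-1)(n-2)<\xi^n ,
\]
so again $F>0$.

Now fix $\eta\in[\frac{n-1}n,\frac{n+3}2]$ and put $\theta=\Lambda^2/(4\eta(\Lambda-\eta))\ge1$. By \eqref{root}, $\xi=\eta(1-\theta t^2)$. Thus $\xi^nA(t^2)=\chi(t^2)$, where
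\[
\chi(q)=\eta^n\big(1+(2n-3)q\big)\Big(\frac{1-\theta q}{1-q}\Big)^n .
\]
We have $\chi(0)=\eta^n\ge n\eta-n+1$, with equality only for $\eta=1$. At the other endpoint,
\[
\chi(t_0^2)=A(t_0^2)\,y^n,\qquad y=\eta-\frac{(n-1)^2}{4(n+1-\eta)},
\]
and $y$ is a concave function of $\eta$. We claim that $y>0$ and $\chi(t_0^2)>n\eta-n+1$.

For $n=2$ we have $A(t_0^2)=45/32$.
\begin{itemize}
\item On $[\frac12,1]$ we have $y\ge\eta-\frac18$, so $2\eta-1\le2y-\frac34$.
\item On $[1,\frac52]$ concavity gives $y\ge\frac34\eta+\frac18$, so $2\eta-1\le\frac83y-\frac43$.
\end{itemize}
Both $\frac{45}{32}y^2-2y+\frac34$ and $\frac{45}{32}y^2-\frac83y+\frac43$ have negative discriminant, which proves the claim.

For $n=3$ we have $A(t_0^2)=112/27>4$.
\begin{itemize}
\item On $[\frac23,1]$ we have $y\ge\eta-\frac13$. Since $4y^3-3y+1=(y+1)(2y-1)^2$, it follows that $3\eta-2\le3y-1\le4y^3$.
\item On $[1,3]$ concavity gives $y\ge\frac23\eta$, so $4y^3>\eta^3\ge3\eta-2$.
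\end{itemize}
This proves the claim.

Because $\theta\ge1$ and $y>0$, the function $\log\chi$ is concave on $[0,t_0^2]$. Hence $\chi(t^2)>n\eta-n+1$ unless $t=0$ and $\eta=1$, that is, unless $(\xi,t)=(1,0)$.
\end{proof}

\begin{lem}\label{plarge}
Let $\Lambda=3/2$. There are absolute constants $c_0>0$ and $n_1\ge4$ such that, for $n\ge n_1$ and all $r,s>0$, the numbers $p=1/r$ and $p'=1/s$ satisfy
\[
P_\Lambda(r,s)+\tfrac32\big(p\,\mathbf 1_{p>3/2}+p'\,\mathbf 1_{p'>3/2}\big)+c_0\big((p-1)^2+(p'-1)^2\big)\le1+\tfrac12\big(\psi_n(p)+\psi_n(p')\big).
\]
\end{lem}

\begin{proof}
Assume $p\le p'$. On $[0.9,1.1]^2$, $P_\Lambda$ is a smooth symmetric function of $(p,p')$ that equals $p$ on the diagonal. So on this square
\[
P_\Lambda\le\tfrac12(p+p')+C_0\big((p-1)^2+(p'-1)^2\big)
\]
for an absolute constant $C_0>0$. Fix an integer $N>4C_0+5$. By Taylor's formula there is $\delta\in(0,0.1)$ such that
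\[
\psi_N(p)\ge p-1+(2C_0+2)(p-1)^2\quad\text{for }|p-1|\le\delta .
\]
Put $c_0=\delta/64$. There are three cases.

If $|p-1|\le\delta$ and $|p'-1|\le\delta$, the two displays give the inequality for all $n\ge N$.

If $p'\ge1+\delta/14$, the left side is at most $7p'^{\,2}$ and the right side is at least $p'^{\,n}/(2n)$. The inequality holds once $(1+\delta/14)^{n-2}\ge14n$.

In the remaining case $p'<1+\delta/14$ and $p<1-\delta$. Thus $s>1-\delta/14$ and $r-1>\delta r$, and the indicator terms vanish. Estimating the square root in \eqref{Pform} from below by $\Lambda s-1$, we get
\[
1-P_\Lambda\ge\frac{(r-1)+7(s-1)}{4(r+s)}\ge\frac{r-1}{16r}\ge\frac\delta{16}.
\]
Since $\psi_n\ge-1/n$ and $(p-1)^2+(p'-1)^2\le2$, the inequality holds for $n\ge32/\delta$.
\end{proof}

In the rest of the paper either $n\in\{2,3\}$ and $\Lambda=n+1$, or $n\ge n_1$ and $\Lambda=3/2$. As before, $Z=\{k<1/\Lambda\}$. By \eqref{low}, $Z$ is empty when $n\le3$.

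\begin{prop}\label{key}
There is an absolute constant $c_0>0$ such that
\[
2c_0\|a-1\|^2+3\int_Za\,d\sigma\le(\Lambda-1)\eps+(1+\eps)\mu(Z).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{p23} or Lemma \ref{plarge} with $r=k(x)$ and $s=k(-x)$, and integrate. By \eqref{sant}, $\int\psi_n(a)\,d\sigma\le0$. Now use Lemma \ref{basic}.
\end{proof}

To pass from $a$ to $h$ we need a diameter bound.

\begin{lem}\label{diam}
If $\eps\le1/10$, then ${\rm diam}\,K\le d:=40\sqrt n$, and
\[
|c|\le\sqrt n\,\big(d^2\|a-1\|+d\sqrt\eps\,\big).
\]
\end{lem}

\begin{proof}
By \eqref{lieb} there is a convex body $L=K\cap(y+5B)$ with $\lambda(L)\le(1+\frac2{25})\lambda(B)$. Then \eqref{mink} and \eqref{cent} give $\int(h-h_L)\,d\mu\le\frac1{25}$. We have $h-h_L\ge0$ and $0\le h\le w_K$. So \eqref{dens} implies
\[
\frac{1+\eps}{25}\ge\int\frac{h-h_L}{w_K}\,d\sigma=\frac12\int\Big(1-\frac{w_L}{w_K}\Big)d\sigma .
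\]
Suppose ${\rm diam}\,K>d$. Then $w_K(x)\ge d\,|\langle x,e\rangle|$ for some $e\in\sn$. By the Paley-Zygmund inequality, $|\langle x,e\rangle|\ge1/(2\sqrt n)$ on a set of measure at least $3/16$. On this set $w_K\ge20$, while $w_L\le10$. So the right side of the display is at least $3/64$, which exceeds $1.1/25$. This contradiction proves the first assertion.

In particular $h,k\le d$. By \eqref{dens} and \eqref{cent}, $\int k/h\,d\sigma\le1+\eps$. Therefore
\[
\frac{|c|^2}{nd^2}\le\int\frac{(h-k)^2}{hk}\,d\sigma\le\eps+\int\Big(\frac hk-1\Big)d\sigma=\eps+\int\langle c,x\rangle(a-1)\,d\sigma\le\eps+\frac{|c|}{\sqrt n}\|a-1\| .
\]
Solving this quadratic inequality gives the second assertion.
\end{proof}

\begin{prop}\label{reduce}
Suppose there is $\eps_0=\eps_0(n)\in(0,\frac1{10}]$ such that $Z=\emptyset$ whenever $\eps\le\eps_0$. Then the estimate of Theorem \ref{main} holds in $\R^n$.
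\end{prop}

\begin{proof}
Here $C$ denotes constants depending only on $n$. Put $M=\int h\,d\sigma=\int k\,d\sigma$. By \eqref{sant} and Jensen's inequality, $M\ge1$.

If $\eps\le\eps_0$, Proposition \ref{key} gives $\|a-1\|\le C\sqrt\eps$. Lemma \ref{diam} then gives $|c|\le C\sqrt\eps$ and $\|k-1\|\le d\|a-1\|\le C\sqrt\eps$. Hence
\[
\delta_2(\bar K,B)=\frac{\|h-M\|}{M}\le\|h-1\|\le C\sqrt\eps .
\]

If $\eps>\eps_0$, let $h$ attain its maximum at $e$. Then $h(x)\ge h(e)\langle x,e\rangle_+$, so $\max h\le CM$. Thus $\delta_2(\bar K,B)\le C\le C(\eps/\eps_0)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{uniq} for $n=2,3$]
Since $Z$ is always empty, Proposition \ref{reduce} gives Theorem \ref{main}. If $C_K=\sigma$, then $\eps(K)=0$ and hence $\bar K=B$. Centered balls satisfy $C_K=\sigma$ by rotational invariance.
\end{proof}

\section{Uniqueness and stability in high dimensions}\label{S4}

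Now $n\ge n_1$ and $Z=\{k<2/3\}$. By \eqref{sant},
\begin{equation}\label{Zsmall}
\sigma(Z)\le(2/3)^n,\qquad\int_Za^2\,d\sigma\le\tfrac94(2/3)^n .
\end{equation}
This does not yet bound $\mu(Z)$, because $h$ could be much smaller than $k$ on $Z$. The next lemma controls this by integrating the position vector of a slightly larger body. Integrations by parts of this kind are used in \cite{IM23,HI25}.

\begin{lem}\label{tail}
There is an absolute constant $\gamma>0$ such that $C_K=\sigma$ implies $\mu(Z)\le4n^2e^{-\gamma n}$.
\end{lem}

\begin{proof}
Put $Y=k/h$ and, for $T\ge0$,
\[
G(T)=1-\int\min(Y,T)\,d\sigma,\qquad I(T)=\int_0^TG(s)\,ds .
\]
The function $G$ is nonincreasing, and $0\le G\le1$ because $\int Y\,d\sigma\le1$.

Step I: an estimate for $G$. Fix $T\ge2$ and let $H=\max(h,k/T)$. This is the support function of the convex hull of $K$ and $(K-c)/T$, and it is positive. Define
\[
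d\tau=d\mu-H^{-1}d\sigma .
\]
Since $h\mu=\sigma$, the measure $\tau$ is nonnegative and concentrated on $\{h<k/T\}$, where $H=k/T$. By \eqref{cent}, $\int k\,d\tau=G(T)$. Let
\[
b=\int x\,d\tau,\qquad W=\int H^{-2}d\sigma .
\]

For Lipschitz functions $f$ on $\sn$ one has $\int\nabla f\,d\sigma=(n-1)\int xf\,d\sigma$. Take $f=1/H$, and use $DH=Hx+\nabla H$ and $\int x\,d\mu=0$. We obtain
\[
\int\frac{DH}{H^2}\,d\sigma=-(n-2)\int\frac xH\,d\sigma=(n-2)\,b .
\]
Almost everywhere $DH$ belongs to the body with support function $H$, so $\langle DH,b\rangle\le H(b)$. By sublinearity, $H(b)\le\int H\,d\tau=G(T)/T$. Thus
\[
(n-2)|b|^2\le\frac{W\,G(T)}T .
\]
On the other hand, $h<k/2$ holds $\tau$-almost everywhere, so
\[
|c|\,|b|\ge-\langle c,b\rangle=\int(k-h)\,d\tau\ge\tfrac12G(T).
\]
Combining the last two inequalities,
\begin{equation}\label{GW}
T\,G(T)\le\frac{4|c|^2}{n-2}\,W .
\end{equation}

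Step II: a differential inequality. Let $2\le T\le T_*:=(3/2)^{n/2}$. Since $G'(s)=-\sigma(Y>s)$ almost everywhere,
\[
\int\min(Y,T)^2d\sigma=-2\int_0^TsG'(s)\,ds=2\big(I(T)-TG(T)\big).
\]
We have $H^{-1}=a\min(Y,T)$, and $a\le3/2$ outside $Z$. With \eqref{Zsmall} this gives
\[
W\le\tfrac92\big(I(T)-TG(T)\big)+\tfrac94T^2(2/3)^n\le\tfrac92\big(I(T)-TG(T)+1\big).
\]
By Lemma \ref{diam}, $|c|\le{\rm diam}\,K\le40\sqrt n$. As $n\ge4$, we have $18|c|^2/(n-2)\le R:=57600$. Hence \eqref{GW} becomes
\[
(R+1)\,T\,I'(T)\le R\,\big(I(T)+1\big),\qquad2\le T\le T_* .
\]
Since $I(2)\le2$, integration yields $I(T_*)\le3T_*^{R/(R+1)}$. By monotonicity of $G$,
\[
G(T_*)\le\frac{I(T_*)}{T_*}\le3T_*^{-1/(R+1)} .
\]

Step III: conclusion. For $T=T_*$ we have $k\,d\mu=k\,d\tau+\min(Y,T_*)\,d\sigma$. By \eqref{low} and \eqref{Zsmall},
\[
\mu(Z)\le n^2\int_Zk\,d\mu\le n^2\big(G(T_*)+T_*\,\sigma(Z)\big)\le4n^2\,T_*^{-1/(R+1)} .
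\]
This is the assertion, with $\gamma=\log(3/2)/(2R+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq} for $n\ge n_0$]
Let $C_K=\sigma$, so that $\eps=0$. Proposition \ref{key} and Lemma \ref{tail} give
\[
\|a-1\|^2\le\frac{2n^2}{c_0}e^{-\gamma n}.
\]
By Lemma \ref{diam}, $|c|\le1600\,n^{3/2}\|a-1\|$. So there is an absolute $n_0\ge n_1$ such that $|c|\le1/(2n^2)$ for all $n\ge n_0$. By \eqref{low} this yields the $C^0$ estimate
\[
h\ge k/2>0 .
\]
Therefore $d\mu=h^{-1}d\sigma$ and $\mu(Z)\le2\int_Za\,d\sigma$. Inserting this into Proposition \ref{key}, we find
\[
2c_0\|a-1\|^2+\int_Za\,d\sigma\le0 .
\]
Thus $k\equiv1$, and Lemma \ref{diam} gives $c=0$. Hence $K=B$. The converse holds by rotational invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge n_0$]
We verify the hypothesis of Proposition \ref{reduce}. If it fails, there are bodies $K_i$ containing the origin, with centroids $c_i$, such that
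\[
\lambda(K_i)=\lambda(B),\qquad\eps(K_i)\to0,\qquad\min_{\sn}h_{K_i-c_i}<2/3 .
\]
For large $i$, Lemma \ref{diam} and \eqref{low} show that $K_i$ lies in $dB$ and contains a ball of radius $n^{-2}$. A subsequence therefore converges to a convex body $K$ that contains the origin and satisfies $\lambda(K)=\lambda(B)$.

By weak continuity, $C_{K_i}\to C_K$, so $C_K\ge\sigma$. Both are probability measures, hence $C_K=\sigma$. Theorem \ref{uniq} gives $K=B$. Then $c_i\to0$ and $h_{K_i-c_i}\to1$ uniformly along the subsequence, a contradiction.
\end{proof}

\end{document}
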